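\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\begin{document}
\title{Optimal imaging of point sources in strongly scattering random media}
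\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the localization of point sources from broadband array measurements made in one realization of a random medium that is many scattering mean free paths thick. Coherent interferometric (CINT) images are statistically stable in this setting, but blurred. We determine how much of this loss is forced by the medium, in the white-noise paraxial model, which includes multiple forward scattering and diffraction. When the aperture exceeds a threshold that is polynomial in the optical depth and the beam spreading, any configuration of a bounded number of sources can be resolved as in a homogeneous medium, with no translation or reflection ambiguity. The error in each location is asymptotically Gaussian, with an explicit covariance that does not depend on the number or arrangement of the sources. We prove that for large apertures no method does better, constant included. The analysis rests on local conservation laws, which show that the wave delay, averaged over the array, is the straight-ray travel time plus a constant, even where geometrical optics fails.
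\end{abstract}

\section{Introduction}
An array of size $a$ that records waves of central wavenumber $k_o$ and bandwidth $B_o$ in a homogeneous medium of speed $c_o$ resolves sources at range $L$ on the scales $L/(k_oa)$ in cross-range and $c_o/B_o$ in range. In a medium with random fluctuations of strength $\sigma$ and correlation length $\ell$, the coherent wave is damped by $e^{-L/\cS}$, where $\cS$ is the scattering mean free path. Methods that rely on this wave are of little use when $L\gg\cS$.

The CINT method \cite{BPT,BGPT} works with local cross-correlations of the data. It is statistically stable, but its resolution is set by the decoherence length and frequency instead of the aperture and bandwidth. Borcea and Kocyigit \cite{BK1} asked whether knowing that the sources are points can restore the resolution. They deconvolved the CINT image by $l_1$ optimization, and proved accurate recovery of sources that are further apart than the CINT blur.

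The closest later work uses a two-point version of CINT. It was shown in \cite{BK2} that the offsets between nearby sources can be estimated with the homogeneous resolution, which leads to a reconstruction up to translation and reflection. Borcea and Garnier \cite{BG1,BG2} developed this idea into high-resolution methods for general reflectivities. These studies use the random travel time model, in which the medium changes only the phase of the wave. For the white-noise paraxial model, statistical stability is known in various scaling limits \cite{PRS,F,GS2,BN}, and speckle correlation imaging is analyzed in \cite{GS3}. Cram\'er--Rao bounds for bearing estimation in turbulence have been computed from statistical signal models \cite{Wi}. As far as we know, there is no recovery guarantee at the homogeneous resolution that is uniform over source configurations, and the best possible accuracy has not been identified.

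In this paper we obtain both, for the white-noise paraxial model and with estimates that are uniform in the strength of scattering and diffraction. Theorem \ref{thm:up} shows that sources separated by a fixed fraction of a homogeneous resolution cell are recovered once the aperture exceeds a polynomial threshold. Each source is then located as accurately as if it were alone. In the medium of \cite{BK1}, and for a large circular array of radius $a$, the standard deviation of the error is asymptotically
\begin{equation}\label{eq:phys}
\frac{\sqrt3\,\pi}{4}\,\sigma\ell\Big(\frac La\Big)^{3/2}\ \text{ in each cross-range direction},\qquad
\frac{\pi}{\sqrt8}\,\sigma\ell\Big(\frac La\Big)^{1/2}\ \text{ in range}.
\end{equation}
Theorem \ref{thm:low} shows that no estimator improves on \eqref{eq:phys}. These limits do not involve the wavelength, and they depend on the range only through the opening angle $a/L$. They are smaller than the homogeneous resolution cell when $a/L\gg\ell/\cS$.

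Several ingredients have a history. Phase recovery from products of the data at nearby frequencies goes back to the Knox--Thompson method for spatial frequencies \cite{KT}. The similarity of the distortions of nearby sources is the memory effect \cite{FRF}. The local delay time of a speckle field is studied in \cite{SLG}, and the first of our conservation laws is the transport of intensity equation \cite{Te}. The new steps are the decomposition of the delay in Proposition \ref{prop:cons}, its stable inversion, and the matching lower bound.

Section \ref{sec:form} formulates the problem and section \ref{sec:setup} describes the medium. Section \ref{sec:delay} gives the decomposition of the intensity and the delay. The estimator, the theorems and their proofs are in section \ref{sec:res}. Section \ref{sec:sum} summarizes the results and their limitations. Supporting calculations are in the appendices.

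\section{Formulation of the inverse problem}\label{sec:form}
The array is a disc of radius $a$, treated as a continuum of receivers. We measure cross-range in units of $\ell$ and the wavenumber $k$ in units of $k_o$, and set
\[
A=a/\ell\ge1,\qquad \varphi=L/(k_o\ell^2)>0 .
\]
The receivers are at $x=A\xi$, with $\xi$ in the open unit disc $\cA$. The band is $\cK=[1-b,1+b]$ for a fixed $b\in(0,1/2]$, and $\cK_0$ is its middle half.

\subsection{The data}
Source number $s$ is at cross-range $\ell y_s$ and range $L+d_s/k_o$. It emits a known pulse with unknown complex amplitude $\rho_s$. The phase of the homogeneous paraxial Green's function is $k[k_oL+d_s+|x-y_s|^2/(2\varphi)]$. The part that depends on the source is $kT_{\theta_s}(\xi)$, where
\[
\theta_s=\Big(\frac{Ay_s}{\varphi},\ d_s+\frac{|y_s|^2}{2\varphi}\Big)\in\RR^3,\qquad
T_\theta(\xi)=\theta_3-\xi\cdot\theta_\perp\quad\text{for }\theta=(\theta_\perp,\theta_3).
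\]
Thus $\theta_s$ is the source location in units of $L/(k_oa)$ in cross-range and $1/k_o$ in range. In these units the homogeneous resolution cell has size of order one.

Let $g(x,y,k)$ be the ratio of the Green's functions of the random and homogeneous media. As in \cite{BK1}, the imaging region is thin in range, so that $d_s$ enters only through the phase. After division by known factors, the data are
\begin{equation}\label{eq:data}
p(\xi,k)=\sum_{s=1}^{N_s}\rho_s\,e^{ikT_{\theta_s}(\xi)}g(A\xi,y_s,k)+\mathsf n(\xi,k),\qquad
\|\mathsf n\|_{L^2(\cA\times\cK)}\le\nu .
\end{equation}
The noise $\mathsf n$ is otherwise arbitrary, and may depend on the medium.

The unknown is the measure $\rho=\sum_s\rho_s\delta_{\theta_s}$. We fix $N\in\mathbb N$ and $\Delta,\rho_{\min}\in(0,1]$, and let $\mathscr S$ be the class defined by
\[
1\le N_s\le N,\qquad \rho_{\min}\le|\rho_s|\le1,\qquad |\theta_s-\theta_{s'}|\ge\Delta\quad(s\ne s').
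\]
We impose no mesh, no genericity condition, and no bound on the distance between sources.

\subsection{Interferometric data}
CINT uses products of the data at nearby receivers and frequencies. We use the products at a single receiver, and keep the first two Taylor coefficients in the frequency offset. These are the intensity $|p|^2$ and the delay density $\ol p\,\partial_kp$. The intensity carries the offsets $\theta_s-\theta_{s'}$, which do not determine $\rho$. The delay density supplies the missing information, provided that the effect of the medium on it can be described precisely enough.

\section{Setup of the analysis}\label{sec:setup}
\subsection{Wave scattering regime}
Let $z\in[0,1]$ be the distance from the sources in units of $L$. The wave envelope solves the It\^o--Schr\"odinger equation \cite{DP,GS1}
\begin{equation}\label{eq:IS}
du=\frac{i\varphi}{2k}\Delta_xu\,dz-\frac{k^2\beta}{2}u\,dz+ik\sqrt\beta\,u\,B(dz,x),\qquad \beta=\frac{2L}{\cS}\ge1 .
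\end{equation}
Here $B$ is a real centered Gaussian field with $\EE[B(z,x)B(z',x')]=\min(z,z')\,\cC(x-x')$. We assume that $\cC(x)=\int e^{iq\cdot x}\cP(q)\,dq$ for a radial probability density $\cP$ in the Schwartz class, and put
\[
c_1=\int_0^\infty\cC((s,0))\,ds=\pi\int_\RR\cP((0,q))\,dq>0,\qquad c_2=-\Delta\cC(0).
\]
The medium of \cite{BK1} corresponds to $\cC(x)=e^{-|x|^2/2}$ and $\beta=\sqrt{2\pi}\,k_o^2\sigma^2\ell L/4$.

The factor $g(x,y,k)$ is the solution of \eqref{eq:IS} at $z=1$ with initial value $\delta_y$, divided by the free solution. It is constructed in appendix \ref{ap:born}. Two scales govern its behavior:
\[
R=\varphi\sqrt\beta,\qquad m=\sqrt\beta\,(1+R).
\]
The first is the lateral spreading due to scattering, in units of $\ell$. Up to a numerical factor, it is also the CINT cross-range resolution in \cite{BK1}. The second is the spread of arrival times, which is the CINT range resolution in the units of $\theta$. The random travel time regime of \cite{BK1} is $R\ll\beta^{-1/2}\ll1$. Here $R$ is arbitrary.

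We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The next result is proved in appendix \ref{ap:born}.

\begin{proposition}\label{prop:mom}
For each $l\ge0$ there is $C$, depending only on $l$ and $\cC$, such that for all $x,y$ and $k\in\cK$,
\[
\|\partial_k^lg(x,y,k)\|_2\le Cm^l,\qquad \|\partial_k^l\nabla_yg(x,y,k)\|_2\le C\sqrt\beta\,m^l .
\]
\end{proposition}

\subsection{Travel time fluctuations}
The travel time fluctuation along a straight ray is the Gaussian field
\[
\tau(x,y)=\sqrt\beta\int_0^1B\big(dz,\,y+z(x-y)\big),\qquad \tau_s(\xi)=\tau(A\xi,y_s).
\]
The covariance of $\tau_s$ is $\beta\int_0^1\cC(Az(\xi-\xi'))\,dz$. It decays like the Coulomb kernel, because all rays cross the same medium near the source. For real, compactly supported $f\in L^{4/3}(\RR^2)$, let
\begin{equation}\label{eq:energy}
\cE(f)=c_1\iint\frac{f(\xi)f(\xi')}{|\xi-\xi'|}\,d\xi\,d\xi'
=A\int_0^\infty dz\iint f(\xi)f(\xi')\,\cC(Az(\xi-\xi'))\,d\xi\,d\xi' .
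\end{equation}
The inner double integral is nonnegative for each $z$. With the Hardy--Littlewood--Sobolev inequality, this gives
\begin{equation}\label{eq:var}
\operatorname{Var}\int f\tau_s\,d\xi\le\frac\beta A\,\cE(f)\le C\,\frac\beta A\,\|f\|_{L^{4/3}}^2 .
\end{equation}
The optimal weights turn out to be the classical charge distributions of a conducting disc. Define
\begin{equation}\label{eq:Sigma}
\psi_*(\xi)=\frac{(-3\xi_1,-3\xi_2,1)}{2\pi\sqrt{1-|\xi|^2}}\,1_\cA(\xi),\qquad
\Sigma=c_1\operatorname{diag}\Big(\frac{3\pi}4,\frac{3\pi}4,\frac\pi2\Big).
\end{equation}
Then $\psi_*\in L^{4/3}$, and for $\theta\in\RR^3$ and $\xi\in\cA$,
\begin{equation}\label{eq:disc}
\int\psi_*T_\theta\,d\xi=\theta,\qquad
c_1\int\frac{\theta\cdot\psi_*(\xi')}{|\xi-\xi'|}\,d\xi'=T_{\Sigma\theta}(\xi),\qquad
\cE(\theta\cdot\psi_*)=\theta\cdot\Sigma\theta .
\end{equation}
The first identity is a direct integration. For the second, use polar coordinates at $\xi$. On each chord through $\xi$, the weight $(1-|\xi'|^2)^{-1/2}$ has mass $\pi$ and barycenter at the midpoint, and the midpoints average to $\xi/2$ over the directions. The third identity follows from the first two.

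\subsection{Summary of the scaling}
Fix $\eta\in(0,1)$. We use time windows slightly wider than $m$, and two error scales:
\begin{equation}\label{eq:eps}
W=m(mA)^\eta,\qquad \eps_1=\sqrt{\frac\beta A},\qquad \eps_2=\frac{W^2R}{A}+W\nu+\frac1{mA}.
\end{equation}
The only scaling assumption in the reconstruction is that $\eps_2$ is small. Note that $1/W\le m/W\le\eps_2^\eta$.

We also fix a tolerance $\delta\in(0,1)$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $N,\Delta,\rho_{\min},b,\cC,\eta,\delta$ and on auxiliary choices made in terms of these. They never depend on $\beta,\varphi,A,\nu$ or the sources.

\section{The intensity and the delay at the array}\label{sec:delay}
In the random travel time model $g=e^{ik\tau}$, so $|g|^2=1$ and $\ol g\,\partial_kg=i\tau$. These relations fail pointwise for \eqref{eq:IS}. The next proposition, proved in appendix \ref{ap:cons}, shows that they survive averaging over the array, up to a deterministic delay.

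\begin{proposition}\label{prop:cons}
Fix $y\in\RR^2$ and $k\in\cK$, and let $t_0=c_2\varphi\beta/12$. There are smooth random fields $J_0,J_1,M$ such that, as functions of $x$,
\begin{equation}\label{eq:cons}
|g|^2=1+\dv J_0,\qquad \ol g\,\partial_kg=i(t_0+\tau)+\dv J_1+M .
\end{equation}
They satisfy $\EE|J_0(x)|\le CR$ and $\EE|J_1(x)|\le CmR$. If $A\ge R$, then for every bounded deterministic $f$,
\begin{equation}\label{eq:M}
\Big\|\int_\cA f(\xi)M(A\xi)\,d\xi\Big\|_2\le C\,\frac{mR}{A}\,\sup|f| .
\end{equation}
The constant depends only on $\cC$.
\end{proposition}

The divergence terms gain a factor $1/A$ when integrated against a smooth weight on $\cA$. Thus all remainders in \eqref{eq:cons} are of order $1/A$, whereas averages of $\tau$ are of order $A^{-1/2}$. The bounds are polynomial in $\beta$, so they are useful when the coherent wave is negligible. Note also that $t_0\le Cm$.

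\section{Resolution analysis}\label{sec:res}
\subsection{Definitions}
The estimator has three parameters: a weight $\psi\in C_c^\infty(\cA;\RR^3)$ close to $\psi_*$ in $L^{4/3}$, a small radius $h$, and a large constant $\Gamma$. They are chosen in this order.

Let $\mathscr U$ be the family of open discs $U\subset\cA$ of radius $h$ with centers $\xi_U\in h\mathbb Z^2$. Put $\chi_U(\xi)=\chi((\xi-\xi_U)/h)$, where $\chi\in C_c^\infty(\cA)$ is nonnegative and its integer translates sum to one. For small $h$ we have $\sum_{U\in\mathscr U}\chi_U=1$ on the support of $\psi$. The allowed window widths are
\[
\mathscr W=\{4W(10/h)^j:\ j=0,\dots,2N^2\}.
\]
Fix smooth cutoffs with values in $[0,1]$: $\chi_\cK$, supported in $\cK$ and equal to one on $\cK_0$, and $\phi$, supported in $[-3,3]$ and equal to one on $[-2,2]$.

A \emph{window} is a triple $(c,w,U)\in\RR^3\times\mathscr W\times\mathscr U$. To it we attach the windowed data and a seminorm,
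\[
p_{c,w}=\phi\Big(\frac{-i\partial_k}{w}\Big)\big[\chi_\cK\,e^{-ikT_c}p\big],\qquad
\|H\|_{U,w}=\int_{\cK_0}\sup_{|\kappa|\le5w}\Big|\int\chi_U(\xi)H(\xi,k)e^{-i\kappa\cdot\xi}d\xi\Big|\,dk .
\]
The seminorm is bounded by the norm of $L^1(U\times\cK_0)$.

\begin{definition}
A point $\theta$ is \emph{inner} for a window if $|\theta-c|\le w/2$, and \emph{outer} if $|T_{\theta-c}|\ge4w$ on $U$. The window is \emph{admissible} for $\wt\rho=\sum\wt\rho_s\delta_{\wt\theta_s}\in\mathscr S$ if every $\wt\theta_s$ is inner or outer, and any two inner points $\theta,\theta'$ of $\wt\rho$ satisfy $|T_{\theta-\theta'}|\ge h|\theta-\theta'|$ on $U$. We then set
\[
\wt F(\xi,k)=\sum_{s\text{ inner}}\wt\rho_s\,e^{ikT_{\wt\theta_s-c}(\xi)} .
\]
The same sum for the true source $\rho$ is denoted by $F$.
\end{definition}

\begin{definition}
The measure $\wt\rho\in\mathscr S$ is \emph{consistent} with the data if, for each window admissible for it, there is a real function $\wt\tau(\xi)$ with $\|\wt\tau\|_{L^1(U)}\le\Gamma\sqrt\beta$ and
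\begin{equation}\label{eq:test}
W\big\||p_{c,w}|^2-|\wt F|^2\big\|_{U,w}
+\big\|\ol{p_{c,w}}\,\partial_kp_{c,w}-\ol{\wt F}\partial_k\wt F-i(t_0+\wt\tau)|\wt F|^2\big\|_{U,w}\le\Gamma\eps_2 .
\end{equation}
We call $\wt\tau$ a \emph{screen} for $\wt\rho$ in this window.
\end{definition}

\begin{definition}
Let $\mathcal Y\subset\RR^3$ have at most $2N$ points. A width $w\in\mathscr W$ \emph{separates} $\mathcal Y$ if no distance between its points lies in $(w/4,\,5w/(2h)]$. A disc $U\in\mathscr U$ is \emph{clear} for $\mathcal Y$ if $|T_{\theta-\theta'}|\ge2h|\theta-\theta'|$ on $U$ for all $\theta,\theta'\in\mathcal Y$.
\end{definition}

A separating width exists, because these $2N^2+1$ intervals are disjoint. For a unit vector $e$ and $h<1/4$, the set $\{\xi\in\cA:|T_e|<2h\}$ is empty if $|e_\perp|<1/4$, and otherwise lies in a strip of width $16h$. Hence at most $C_0N^2/h$ discs are not clear, with $C_0$ absolute, and clear discs exist for small $h$. If $w$ separates $\mathcal Y$, $U$ is clear and $c\in\mathcal Y$, then
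\begin{equation}\label{eq:slack}
\text{each }\theta\in\mathcal Y\text{ satisfies either }|\theta-c|\le w/4\ \text{ or }\ |T_{\theta-c}|\ge5w\text{ on }U .
\end{equation}

The estimator has two steps.

\emph{Step 1.} Choose any consistent $\wt\rho\in\mathscr S$, and set $\wh\rho_s=\wt\rho_s$.

\emph{Step 2.} Choose $w$ that separates the support of $\wt\rho$, and let $\mathscr U'$ be the discs that are clear for this support. For $U\in\mathscr U'$ the window $(\wt\theta_s,w,U)$ is admissible for $\wt\rho$, so it has a screen $\wt\tau_{s,U}$. Set
\begin{equation}\label{eq:est}
\wh\theta_s=\wt\theta_s+\mathsf M^{-1}\sum_{U\in\mathscr U'}\int\psi\chi_U\wt\tau_{s,U}\,d\xi,
\qquad\text{where}\quad \mathsf M\theta=\sum_{U\in\mathscr U'}\int\psi\chi_UT_\theta\,d\xi .
\end{equation}
By \eqref{eq:disc}, the matrix $\mathsf M$ is within $C_0(\|\psi-\psi_*\|_{L^{4/3}}+N^2h\sup|\psi|)$ of the identity, so it is invertible.\footnote{The output is arbitrary if Step 1 has no solution. To make all choices measurable, one may first round the data to a countable $(mAW)^{-1}$-net of $L^2(\cA\times\cK)$. This at most doubles $\eps_2$.}

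\subsection{Results}
The first theorem states that the sources are resolved, and identifies the leading term of the error.

\begin{theorem}\label{thm:up}
One can choose $\psi,h,\Gamma$ and $C$ so that the following holds whenever $\eps_2\le1/C$. For every $\rho\in\mathscr S$ there is an event of probability at least $1-\delta$ on which, for every noise allowed in \eqref{eq:data}, Step 1 has a solution and every output of the estimator has exactly $N_s$ points. They can be labeled so that
\begin{equation}\label{eq:shape}
\big|(\wh\theta_s-\wh\theta_{s'})-(\theta_s-\theta_{s'})\big|+\big|\wh\rho_s\ol{\wh\rho_{s'}}-\rho_s\ol{\rho_{s'}}\big|\le C\eps_2
\qquad\text{if }|\theta_s-\theta_{s'}|\le W,
\end{equation}
and, for every $s$,
\begin{equation}\label{eq:loc}
|\wh\theta_s-\theta_s-Z_s|\le\delta\eps_1+C\eps_2,\qquad Z_s=\int\psi_*\tau_s\,d\xi .
\end{equation}
The vector $Z_s$ is centered Gaussian, with covariance at most $\eps_1^2\Sigma$.
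\end{theorem}

The case $s=s'$ of \eqref{eq:shape} gives the source intensities. For sources within one CINT blur, \eqref{eq:shape} also gives the offsets and the relative phases. Fix $\mu\in(0,1)$ and take $\eta=\mu/10$. For weak noise and large $A$, the hypothesis holds if $\beta(1+R)^3\le A^{1-\mu}$. In the regime $R\le\beta^{-1/2}$ of \cite{BK1}, it holds if $\beta\le A^{2-\mu}$.

The second theorem shows that the error $Z_s$ cannot be removed, even for one source of known amplitude. Let $Z$ be a centered Gaussian vector with covariance $\Sigma$.

\begin{theorem}\label{thm:low}
There is $C$ such that the following holds whenever $\nu\ge C\eps_1(1+R)/A$. Let $\wh\theta$ be any measurable function of the data, and let $\cO=-\cO\subset\RR^3$ be convex. There are a source $\rho=\delta_\theta$ with $|\theta|\le C\eps_1$, and a noise allowed in \eqref{eq:data}, for which
\[
\PP(\wh\theta-\theta\in\eps_1\cO)\le\PP(Z\in\cO)+\delta .
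\]
\end{theorem}

The noise required here is smaller, by the factor $(1+R)/A$, than the noise that would cause an error $\eps_1$ in a homogeneous medium. The bound is therefore due to the medium. Together the theorems give the exact asymptotic accuracy.

\begin{corollary}\label{cor}
Let the parameters vary so that $\eps_2/\min(1,\eps_1)\to0$ and $\nu A/(\eps_1(1+R))\to\infty$. Let $\cO=-\cO$ be bounded, open and convex. Then
\[
\sup_{\text{\rm estimators}}\ \inf_{\rho\in\mathscr S,\ \mathsf n,\ s}\
\PP\big(\text{the estimate has $N_s$ points, one of them in }\theta_s+\eps_1\cO\big)\longrightarrow\PP(Z\in\cO).
\]
The assumptions hold, for example, if $A\to\infty$, $\beta(1+R)^6\le A^{1-\mu}$, $\nu=\sqrt\beta/A$ and $\eta=\mu/10$.
\end{corollary}

Both $\beta$ and $R$ may tend to infinity. For the medium of \cite{BK1} we have $c_1\eps_1^2=\pi k_o^2\sigma^2\ell^2L/(4a)$, and restoring the units in $\eps_1^2\Sigma$ gives \eqref{eq:phys}.

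\subsection{Proofs}
We first show that the true source is consistent. We then show that any two consistent sources are close, which gives Theorem \ref{thm:up}. The lower bound comes last.

\subsubsection{The true source is consistent}
\begin{lemma}\label{lem:true}
Given $h$, one can choose $\Gamma$ so that the following holds when $\eps_2\le1$. With probability at least $1-\delta/2$, the source $\rho$ is consistent for every allowed noise. In each admissible window the screen may be taken to be $\tau_s$, for any inner source $s$, or zero if there is none.
\end{lemma}

\begin{proof}
Write $g_s(\xi,k)=g(A\xi,y_s,k)$, and let $\|\cdot\|$ be the norm of $L^2(\cA\times\cK)$. Fix an integer $l\ge3/\eta$, so that $(m/W)^l\le\eps_2/W$. Proposition \ref{prop:mom} and the bound $\sqrt\beta\,|y_s-y_{s'}|\le R|\theta_s-\theta_{s'}|/A$ show that the following hold in expectation, for $j=0,1$ and all pairs with $|\theta_s-\theta_{s'}|\le\max\mathscr W$:
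\begin{equation}\label{eq:ev1}
\|\partial_k^jg_s\|\le Cm^j,\qquad \|\partial_k^l(\chi_\cK g_s)\|\le Cm^l,\qquad
\|\partial_k^j(g_s-g_{s'})\|\le Cm^j\frac{WR}A .
\end{equation}
Since $\eps_2\le1$, we have $A\ge R$. Regard the fields in Proposition \ref{prop:cons}, for $y=y_s$, as functions of $(\xi,k)$. Again in expectation,
\begin{equation}\label{eq:ev2}
\begin{gathered}
\|\tau_s\|_{L^1}\le C\sqrt\beta,\qquad\|J_0\|_{L^1}\le CR,\qquad\|J_1\|_{L^1}\le CmR,\\
\int_{\cK_0}\sup_{|\kappa|\le7w}\Big|\int\chi_UMe^{-i\kappa\cdot\xi}d\xi\Big|\,dk\le C\frac{WmR}{A}.
\end{gathered}
\end{equation}
For the last bound, control the supremum by the $H^2$ norm in $\kappa$ on the disc of radius $8w$, and apply \eqref{eq:M} to each derivative. The number of random variables in \eqref{eq:ev1}--\eqref{eq:ev2} is at most $C$, and none depends on $c$. By Markov's inequality, all these bounds hold with probability at least $1-\delta/2$ after increasing $C$. We work on this event.

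Take an admissible window, $\xi\in U$, and $T=T_{\theta_s-c}(\xi)$. Source $s$ contributes
\[
\rho_se^{ikT}\phi\big((T-i\partial_k)/w\big)[\chi_\cK g_s]
\]
to $p_{c,w}$. Consider the symbol $\phi((T+t)/w)-1$ if $s$ is inner, and $\phi((T+t)/w)$ if $s$ is outer. In both cases it vanishes for $|t|\le w$, and $|T+t|\le3|t|$ on its support. By Plancherel's identity, we may replace the contribution by $\rho_se^{ikT}g_s$ or by zero, respectively. The error in $L^2(U\times\cK_0)$ is at most $C(m/W)^l$, and that of the $k$ derivative is at most $CW(m/W)^l$. The noise contributes at most $\nu$ and $3w\nu$.

Now fix an inner source $s$, and use \eqref{eq:ev1} to replace every inner $g_{s'}$ by $g_s$. We obtain
\[
p_{c,w}=Fg_s+r,\qquad W\|r\|_{L^2(U\times\cK_0)}+\|\partial_kr\|_{L^2(U\times\cK_0)}\le C\eps_2 .
\]
If there is no inner source, this holds with $F=0$. Since $|F|\le C$ and $|\partial_kF|\le CW$, the terms containing $r$ contribute $O(\eps_2)$ to \eqref{eq:test}. By \eqref{eq:cons}, what remains is
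\[
W\big\||F|^2\dv_xJ_0\big\|_{U,w}+\big\|\ol F\partial_kF\,\dv_xJ_0+|F|^2(\dv_xJ_1+M)\big\|_{U,w}.
\]
We have $\dv_x=A^{-1}\dv_\xi$, and an integration by parts in $\xi$ costs a factor $CW$. The function $|F|^2$ is a sum of at most $N^2$ exponentials in $\xi$, with frequencies at most $3w/2$. So \eqref{eq:ev2} bounds the display by $CW^2R/A\le C\eps_2$.
\end{proof}

\subsubsection{Comparison of consistent sources}
We need two facts about exponential sums, proved in appendix \ref{ap:exp}. It is essential that their constants do not depend on the size of the frequencies.

\begin{lemma}\label{lem:sup}
Let $H(\xi)=\sum_{j=1}^nl_j(\xi)e^{i\kappa_j\cdot\xi}$, with $l_j$ affine and $|\kappa_j|\le\kappa_{\max}$. Then, with $C=C(n,h)$,
\[
\sup_U|H|\le C\sup_{|\kappa|\le\kappa_{\max}+C}\Big|\int\chi_UHe^{-i\kappa\cdot\xi}d\xi\Big| .
\]
\end{lemma}

\begin{lemma}\label{lem:wr}
Let $f(k)=\sum_{s=1}^n\rho_se^{ikt_s}$ and $\wt f(k)=\sum_{s=1}^{\wt n}\wt\rho_se^{ik\wt t_s}$, with $1\le n,\wt n\le N$. Suppose that all coefficients have modulus in $[\rho_{\min},1]$, and that both sequences of times increase with gaps at least $d>0$. There is $C=C(N,\rho_{\min},b,d)$ with the following properties.
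\begin{enumerate}
\item[(a)] $|f|\ge1/C$ on $\cK_0$, outside a set of measure at most $|\cK_0|/4$.
\item[(b)] If $\int_{\cK_0}|f|\,|f\partial_k\wt f-\wt f\partial_kf|\,dk\le\eps\le1/C$, then $n=\wt n$ and
\[
|t_s-\wt t_s|+|\wt\rho_s-\alpha\rho_s|\le C\eps\quad\text{for all }s,\qquad \alpha=\wt\rho_1/\rho_1 .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:comp}
Let $\eps_2$ be small enough. Suppose that a window is admissible for both $\rho,\wt\rho\in\mathscr S$, that they have screens $\tau,\wt\tau$ in it, and that one of them has an inner point. Then they have equally many inner points. Label these in increasing order of their arrival times $T_\theta$ on $U$. There are $\vartheta\in\RR^3$ with $|\vartheta|\le Cm$ and $\alpha\in\mathbb C$ with $|\alpha|=1$ such that
\begin{gather}
|\theta_s-\wt\theta_s-\vartheta|+|\wt\rho_s-\alpha\rho_s|\le C\eps_2\quad\text{for all inner }s,\label{eq:c1}\\
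\Big|\int\psi\chi_U(\wt\tau-\tau-T_\vartheta)\,d\xi\Big|\le C\eps_2 .\label{eq:c2}
\end{gather}
\end{lemma}

\begin{proof}
By admissibility, the inner arrival times of each measure are $h\Delta$-separated on $U$. In particular their order does not depend on $\xi\in U$. Put
\[
E=|F|^2-|\wt F|^2,\qquad H=\ol F\partial_kF-\ol{\wt F}\partial_k\wt F,\qquad [X]=\int_{\cK_0}\sup_{\xi\in U}|X|\,dk .
\]
For fixed $k$, Lemma \ref{lem:sup} applies to $E$, $H$ and $\operatorname{Re}H$, with $\kappa_{\max}=3w/2$. Recall that $w$ is large when $\eps_2$ is small. Comparing the two instances of \eqref{eq:test} gives $[E]\le C\eps_2/W$. By Lemma \ref{lem:wr}(a), both measures must then have inner points, and $\int_{\cK_0}|F|^2dk\ge1/C$ on $U$.

Since $\|t_0+\wt\tau\|_{L^1(U)}\le Cm$, comparing the second terms in \eqref{eq:test} gives
\begin{equation}\label{eq:H}
\big\|H-i(\wt\tau-\tau)|F|^2\big\|_{U,w}\le C\eps_2 .
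\end{equation}
The seminorm is invariant under conjugation and the screens are real. Hence $[\operatorname{Re}H]\le C\eps_2$ and $[H]\le Cm$.

We now eliminate the screens. The function
\[
X(\xi,k,k')=H(\xi,k)|F(\xi,k')|^2-H(\xi,k')|F(\xi,k)|^2
\]
does not change when $H$ is replaced by $H-i(\wt\tau-\tau)|F|^2$. Multiplication by $|F|^2$ shifts frequencies by at most $3w/2$, so \eqref{eq:H} controls the Fourier transform of $\chi_UX$ for $|\kappa|\le7w/2$. Lemma \ref{lem:sup} applies to $X$ with $\kappa_{\max}=3w$, and gives $\iint_{\cK_0^2}\sup_U|X|\,dk\,dk'\le C\eps_2$. Integrating $X$ in $k'$, we find for every $\xi\in U$ that
\begin{equation}\label{eq:t}
\int_{\cK_0}\big|H-it(\xi)|F|^2\big|\,dk\le C\eps_2,\qquad
t(\xi)=\frac{\int_{\cK_0}\operatorname{Im}H\,dk}{\int_{\cK_0}|F|^2dk}=O(m).
\end{equation}

Let $f=F(\xi,\cdot)$ and $\wt f=e^{ikt(\xi)}\wt F(\xi,\cdot)$. Then $|\partial_k\wt f|\le CW$ and
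\[
\ol f\,(f\partial_k\wt f-\wt f\partial_kf)=E\,\partial_k\wt f-\wt f\,\big(H-it|F|^2+itE\big).
\]
The right side is $O(\eps_2)$ in $L^1(\cK_0)$. By Lemma \ref{lem:wr}(b), the numbers of inner points agree and
\[
T_{\theta_s-\wt\theta_s}(\xi)=t(\xi)+O(\eps_2)\quad\text{on }U,\qquad \wt\rho_s=\alpha\rho_s+O(\eps_2).
\]
Put $\vartheta=\theta_1-\wt\theta_1$. Since $|e|\le C\sup_U|T_e|$ for $e\in\RR^3$, we get \eqref{eq:c1} and $|\vartheta|\le Cm$. Also $\wt f=\alpha f+O(\eps_2)$ on $\cK_0$, so the bound on $E$ gives $|\alpha|=1+O(\eps_2)$. We may thus normalize $\alpha$.

It remains to prove \eqref{eq:c2}. Let $u=\wt\tau-\tau-T_\vartheta$. We have $\|u\|_{L^1(U)}\le Cm$, and \eqref{eq:H}--\eqref{eq:t} give $\|u|F|^2\|_{U,w}\le C\eps_2$. Take a smooth $\omega\ge0$, supported in $\cK_0$ and equal to one on its middle half, and set
\[
I_\omega(\xi)=\int\omega|F|^2dk=\sum_{s,s'}\rho_s\ol{\rho_{s'}}\,\check\omega\big(T_{\theta_s-\theta_{s'}}(\xi)\big),\qquad \check\omega(t)=\int\omega(k)e^{ikt}dk .
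\]
By Lemma \ref{lem:wr}(a), $I_\omega\ge1/C$ on $U$. Each derivative of $I_\omega$ is bounded on $U$ by a constant, because $\check\omega$ is a Schwartz function and $|T_{\theta_s-\theta_{s'}}|\ge h|\theta_s-\theta_{s'}|$. So on the support of $\chi_U$ we can write $\psi/I_\omega=\int\Psi(\kappa)e^{-i\kappa\cdot\xi}d\kappa$, with $|\Psi(\kappa)|\le C_l(1+|\kappa|)^{-l-2}$ for every $l$. The Fourier transform of $\chi_UuI_\omega$ is $O(\eps_2)$ for $|\kappa|\le5w$, and $O(m)$ everywhere. Therefore $|\int\psi\chi_Uu|\le C\eps_2+C_lmW^{-l}$, and $l\ge3/\eta$ gives \eqref{eq:c2}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:up}}
We work on the event of Lemma \ref{lem:true}, where Step 1 has a solution. Let $\wt\rho$ be any solution and let $\mathcal Y$ be the union of the supports of $\rho$ and $\wt\rho$. Choose a separating width $w$ and a clear disc $U$ for $\mathcal Y$.

The relation $|\theta-\theta'|\le w/4$ is an equivalence relation on $\mathcal Y$. For $c$ in a given class, \eqref{eq:slack} shows that $(c,w,U)$ is admissible for both measures, and that its inner points are the points of this class. Apply Lemma \ref{lem:comp} to each class. This pairs all points of $\rho$ and $\wt\rho$, with $|\theta_s-\wt\theta_s|\le Cm$. Points at distance at most $W$ are in the same class, so \eqref{eq:c1} gives the amplitude estimate in \eqref{eq:shape}. Moreover,
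\begin{equation}\label{eq:rel}
|(\theta_s-\theta_{s'})-(\wt\theta_s-\wt\theta_{s'})|\le C(\eps_2+m/W)\,|\wt\theta_s-\wt\theta_{s'}|\quad\text{for all }s,s' .
\end{equation}
Within a class this follows from \eqref{eq:c1}. Between classes it holds because the distance exceeds $W$.

Now consider a window $(\wt\theta_s,w,U)$ from Step 2. Since $m/W\le\eps_2^\eta$, \eqref{eq:slack} and \eqref{eq:rel} show that it is admissible for $\rho$ as well. They also show that the inner indices and their order of arrival are the same for both measures. So Lemma \ref{lem:comp} applies with the pairing already constructed, and $\vartheta=\theta_s-\wt\theta_s+O(\eps_2)$. Any $s'$ with $|\theta_s-\theta_{s'}|\le W$ is inner, so we may use the screen $\tau_{s'}$ for $\rho$. Summing \eqref{eq:c2} over $\mathscr U'$ and inserting in \eqref{eq:est} gives
\begin{equation}\label{eq:lin}
\wh\theta_s-\theta_s=\mathsf M^{-1}\sum_{U\in\mathscr U'}\int\psi\chi_U\tau_{s'}\,d\xi+O(\eps_2).
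\end{equation}
The same formula holds for $\wh\theta_{s'}-\theta_{s'}$. Subtracting completes the proof of \eqref{eq:shape}.

The family $\mathscr U'$ depends on the data, so \eqref{eq:loc} needs a bound that is uniform in $\mathscr U'$. By \eqref{eq:var}, there is $C_1=C_1(N,\cC,\delta)$ such that with probability at least $1-\delta/2$, for all $s$,
\[
|Z_s|\le C_1\eps_1,\quad
\Big|\int(\psi-\psi_*)\tau_s\Big|\le C_1\eps_1\|\psi-\psi_*\|_{L^{4/3}},\quad
\max_{U\in\mathscr U}\Big|\int\psi\chi_U\tau_s\Big|\le C_1\eps_1h^{5/4}\sup|\psi| .
\]
For the last bound, sum the eighth moments of $O(h^{-2})$ Gaussian vectors with standard deviation $O(\eps_1h^{3/2}\sup|\psi|)$. At most $C_0N^2/h$ discs are missing from $\mathscr U'$. Hence the main term of \eqref{eq:lin}, with $s'=s$, differs from $Z_s$ by at most
\[
C_2\,\eps_1\big(\|\psi-\psi_*\|_{L^{4/3}}+h^{1/4}\sup|\psi|\big),\qquad C_2=C_2(N,\cC,\delta).
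\]
We choose $\psi$ and then $h$ so that this is at most $\delta\eps_1$. The covariance bound for $Z_s$ follows from \eqref{eq:var} and \eqref{eq:disc}. \qed

\subsubsection{Proof of Theorem \ref{thm:low}}
Let $\Phi_\theta(B)$ be the noiseless data \eqref{eq:data} for $\rho=\delta_\theta$. For a deterministic $V(z,x)$, let $B+V$ denote the medium with increments $B(dz,x)+V(z,x)dz$, and let $\|V\|_{\rm CM}$ be the Cameron--Martin norm. The next lemma, proved in appendix \ref{ap:shift}, says that a displacement of the source can be imitated by a change of the medium.

\begin{lemma}\label{lem:shift}
For each $\varrho>1$ there is a linear map $\theta\mapsto V_\theta$ with $\|V_\theta\|_{\rm CM}^2\le\varrho^3\eps_1^{-2}\,\theta\cdot\Sigma^{-1}\theta$, such that for each $M_0\ge1$ and $|\theta|\le M_0\eps_1$,
\[
\EE\|\Phi_\theta(B)-\Phi_0(B+V_\theta)\|_{L^2(\cA\times\cK)}\le C(\cC,\varrho,M_0)\,\eps_1\frac{1+R}{A}.
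\]
\end{lemma}

Give $\theta$ the centered Gaussian prior with covariance $\lambda^2\eps_1^2\Sigma$, independently of $B$. By the Cameron--Martin formula, the law of $\theta$ given $B+V_\theta$ is Gaussian, with inverse covariance at most $(\varrho^3+\lambda^{-2})\eps_1^{-2}\Sigma^{-1}$. Anderson's inequality \cite{An} states that the mass given by a centered Gaussian law to a symmetric convex set cannot increase when the law is translated or its covariance is enlarged. Therefore
\[
\PP\big(\wh\theta(\Phi_0(B+V_\theta))-\theta\in\eps_1\cO\big)\le\PP\big((\varrho^3+\lambda^{-2})^{-1/2}Z\in\cO\big)\le\PP(Z\in\cO)+\delta/3 .
\]
The last step holds uniformly in $\cO$ for $\varrho$ near one and $\lambda$ large, because the two Gaussian laws are then close in total variation.

Choose $M_0$ so that $|\theta|>M_0\eps_1$ has prior probability at most $\delta/3$. Then there is a fixed $\theta$ with $|\theta|\le M_0\eps_1$ for which the probability on the left is at most $\PP(Z\in\cO)+2\delta/3$. For this $\theta$, let $\mathsf n=\Phi_0(B+V_\theta)-\Phi_\theta(B)$ when its norm is at most $\nu$, and $\mathsf n=0$ otherwise. By Lemma \ref{lem:shift} and Markov's inequality, the data equal $\Phi_0(B+V_\theta)$ with probability at least $1-\delta/3$. \qed

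\medskip
The theorem also holds for Gaussian white noise of amplitude $\nu$, independent of the medium. Indeed, given $B$, the laws of the two noisy data sets are then within $C\|\Phi_\theta(B)-\Phi_0(B+V_\theta)\|/\nu$ in total variation.

\subsubsection{Proof of Corollary \ref{cor}}
Theorem \ref{thm:low} bounds the upper limit by $\PP(Z\in\cO)$. Theorem \ref{thm:up} and Anderson's inequality bound the lower limit by $\PP(Z\in(1-C_\cO\delta)\cO)-\delta$, for every small $\delta$.

In the stated example, $\eps_1\le1$, $mA\le A^{3/2}$ and $m(1+R)^2\le A^{(1-\mu)/2}$. So each of the three terms of $\eps_2$ is at most $\eps_1A^{3\eta-\mu/2}=\eps_1A^{-\mu/5}$. Finally, $\nu A/(\eps_1(1+R))=\sqrt A/(1+R)\to\infty$. \qed

\section{Summary}\label{sec:sum}
For point sources, the blur of CINT is not an intrinsic limit of imaging in the white-noise paraxial regime. With an aperture that is polynomial in the optical depth and the beam spreading, one realization of the medium suffices to resolve the sources as in a homogeneous medium. What cannot be removed is a random displacement of each source, produced mainly by the medium near it, where all rays to the array lie within a correlation length of each other. Its covariance is given by \eqref{eq:Sigma}, and our estimator attains this limit.

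The results have limitations. The sources emit the same known pulse, with fixed relative bandwidth, and the statistics of the medium are known. The leading error does not depend on $N$, but the constant in front of $\eps_2$ does, and we have not tracked this dependence. Step 1 is a nonconvex problem, and we make no claim about its computational cost. Finally, we have not shown that the powers of $\beta$ and $R$ in the aperture conditions are necessary.

\appendix
\section{The Born series and the statistical moments}\label{ap:born}
Fix $y$ and $k\in\cK$, and let $\gamma=k\sqrt\beta$. Write $B(dz,x)=\int e^{iq\cdot x}\wh B(dz,dq)$, where the Gaussian measure $\wh B$ has control measure $dz\,\cP(q)dq$. For a function $\mathfrak f$ of finite sets $\Pi=\{(z_j,q_j)\}_{j\le n}$, define the series of iterated It\^o integrals
\[
\cI_z[\mathfrak f]=e^{-\gamma^2z/2}\sum_{n\ge0}(i\gamma)^n\int_{0<z_1<\dots<z_n<z}\mathfrak f(\Pi)\,\wh B(dz_1,dq_1)\cdots\wh B(dz_n,dq_n).
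\]
The It\^o isometry gives
\begin{equation}\label{eq:iso}
\|\cI_z[\mathfrak f]\|_2=\|\mathfrak f(\Pi)\|_2,
\end{equation}
where on the right $\Pi$ is a Poisson process on $(0,z)\times\RR^2$ with intensity $\gamma^2dz'\,\cP(q)dq$.

Let $u^0$ be the free solution with the same initial value as $u$. Duhamel's formula and Galilean invariance give $u(z,x)=\cI_z[e^{i\Theta_0}u^0(z,x-zS)]$, with
\[
S=\frac\varphi k\sum_j\Big(1-\frac{z_j}z\Big)q_j,\qquad
\Theta_0=\sum_jq_j\cdot x-\frac{\varphi}{2k}\sum_{j,j'}(z-z_j\vee z_{j'})\,q_j\cdot q_{j'} .
\]
Let $G_0(z,x)=\frac{k}{2\pi i\varphi z}e^{ik|x-y|^2/(2\varphi z)}$, and put $x=y+z\zeta$. If $u^0=G_0f(\zeta)$ at a given range $z$, then at this range $u=G_0v_f$, where
\begin{equation}\label{eq:vf}
v_f(z,\zeta)=\cI_z\big[e^{i\Theta}f(\zeta-S)\big],\qquad \Theta=\sum_jq_j\cdot(y+z_j\zeta)-\frac{\varphi}{2k}Q,
\end{equation}
\[
Q=\sum_{j,j'}\Big(z_j\wedge z_{j'}-\frac{z_jz_{j'}}z\Big)q_j\cdot q_{j'}=\int_0^z\frac{|P_t|^2}{t^2}\,dt,\qquad P_t=\sum_{z_j\le t}z_jq_j .
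\]
For initial values in $L^2$, the solution of \eqref{eq:IS} conserves its $L^2$ norm almost surely \cite{DP}. Hence
\begin{equation}\label{eq:unit}
\|v_f(z,\cdot)\|_{L^2}=\|f\|_{L^2}\quad\text{almost surely, for }f\in L^2(\RR^2).
\end{equation}
The point source corresponds to $f=1$. We write $v=\cI_z[e^{i\Theta}]$ and define $g(x,y,k)=v(1,x-y)$.

The density $\cP$ is even and has all moments. Rosenthal's inequality therefore gives, for deterministic $|c(\cdot)|\le1$ and $p\ge2$,
\begin{equation}\label{eq:ros}
\Big\|\sum_jc(z_j)q_j\Big\|_p+\|n-\gamma^2z\|_p\le C_p\big[(\beta z)^{1/2}+(\beta z)^{1/p}\big]\le C_p\sqrt\beta\,z^{1/p},
\end{equation}
where $n$ is the number of points of $\Pi$. In particular,
\[
\|P_z\|_p\le C_p\sqrt\beta\,z^{1+1/p},\qquad\|Q\|_p\le C_p\beta,\qquad\|S\|_p\le C_pR .
\]

The $n$th term of $v$ depends on $k$ through $e^\Xi$, with $\Xi=n\log k-k^2\beta z/2-i\varphi Q/(2k)$. We have
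\[
\partial_k\Xi=\frac{n-\gamma^2z}{k}+\frac{i\varphi Q}{2k^2},
\]
so $\|\partial_k\Xi\|_p\le Cm$. For $l\ge2$, $\|\partial_k^l\Xi\|_p\le C(\beta+\varphi\beta)\le Cm^l$. Thus $\partial_k^l$ multiplies the integrand by a factor with $L^p$ norm at most $Cm^l$. The derivative $\nabla_\zeta$ multiplies it by $iP_z$. By \eqref{eq:iso} and H\"older's inequality,
\begin{equation}\label{eq:der}
\|\partial_k^lv\|_2\le Cm^l,\qquad \|\nabla v\|_2\le C\sqrt\beta\,z^{3/2},\qquad
\|\nabla^j\partial_k^lv\|_2\le Cm^l(\sqrt\beta\,z)^jz^{1/4}\quad(j\ge1).
\end{equation}
At $z=1$ and fixed $x$, the derivative $\nabla_y$ multiplies the integrand by $i\sum_j(1-z_j)q_j$. With \eqref{eq:ros}, this proves Proposition \ref{prop:mom}. All mixed derivatives are square integrable in the same way, so $g$ has a smooth version.

\section{Proof of Proposition \ref{prop:cons}}\label{ap:cons}
\subsection{Conservation laws}
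Let $\lambda(z)=\varphi/(kz^2)$ and $Y(z,\zeta)=\int_0^zB(dz',y+z'\zeta)$. Termwise differentiation of \eqref{eq:vf} gives
\[
dv=\Big(\frac{i\lambda}2\Delta v-\frac{\gamma^2}2v\Big)dz+i\gamma v\,dY,\qquad v(0)=1 .
\]
By \eqref{eq:der} the drift is integrable at $z=0$, and the equation may be differentiated in $\zeta$ and $k$. So $v$ and $v'=\partial_kv$ are continuous semimartingales in every local Sobolev space, which justifies the calculus below. At a fixed $\zeta$,
\[
d\langle Y\rangle=dz,\qquad d\langle Y,\nabla Y\rangle=0,\qquad d\langle\partial_1Y\rangle+d\langle\partial_2Y\rangle=c_2z^2dz .
\]
Put $I=|v|^2$, $e=|\nabla v|^2$ and $D=\ol vv'$. It\^o's formula gives
\begin{align}
dI&=-\lambda\dv j\,dz,\label{eq:I}\\
de&=(-\lambda\dv j_e+\gamma^2c_2z^2I)\,dz+2\gamma\,j\cdot\nabla dY,\label{eq:e}\\
dD&=\Big(\lambda\dv j_D+\frac{i\lambda}{2k}e\Big)dz+i\sqrt\beta\,I\,dY,\label{eq:D}
\end{align}
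with the currents
\[
j=\operatorname{Im}(\ol v\nabla v),\qquad
j_e=\sum_{l=1}^2\operatorname{Im}(\partial_l\ol v\,\nabla\partial_lv),\qquad
j_D=\frac i2\big(\ol v\nabla v'-v'\nabla\ol v-k^{-1}\ol v\nabla v\big).
\]
By \eqref{eq:der} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cur}
\EE|j|\le C\sqrt\beta\,z^{5/4},\qquad\EE|j_e|\le C\beta^{3/2}z^3,\qquad\EE|j_D|\le Cm\sqrt\beta\,z^{5/4}.
\end{equation}

Let $J(z)=\int_0^z\lambda j\,dz'$. Then $I=1-\dv J$ and $\EE\sup_z|J|\le CR$. This proves the first identity in \eqref{eq:cons}, with $J_0=-J(1)$.

Next let $\Lambda(z)=\int_z^1\lambda\,dz'=\varphi(1-z)/(kz)$. Since $\Lambda\,\EE e\to0$ as $z\to0$, we have $\int_0^1\lambda e\,dz=\int_0^1\Lambda\,de$. Integrate \eqref{eq:D}, substitute \eqref{eq:e} and $I=1-\dv J$, and use
\[
\int_0^1I\,dY=Y(1)-\dv\int_0^1J\,dY+\int_0^1J\cdot\nabla dY,\qquad
\frac{\gamma^2c_2}{2k}\int_0^1\Lambda z^2dz=t_0 .
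\]
Since $\sqrt\beta\,Y(1,x-y)=\tau(x,y)$, we obtain the second identity in \eqref{eq:cons}, with
\begin{align*}
J_1&=\int_0^1\lambda j_D\,dz-\frac i{2k}\int_0^1\Lambda\,(\lambda j_e+\gamma^2c_2z^2J)\,dz-i\sqrt\beta\int_0^1J\,dY,\\
M&=i\sqrt\beta\int_0^1K\cdot\nabla dY,\qquad K=J+\Lambda j .
\end{align*}
The Burkholder--Davis--Gundy inequality gives $\EE|\int_0^1J\,dY|\le C\EE\sup_z|J|$. With \eqref{eq:cur}, we conclude that
\[
\EE|J_1|\le C(mR+\varphi^2\beta^{3/2}+\varphi\beta R+\sqrt\beta R)\le CmR .
\]

\subsection{Local energy}
The bound on $M$ requires a second moment of $j$, averaged in space. We deduce it from \eqref{eq:unit}, without using the fourth moment equation.

Tile the $\zeta$ plane by squares $\square_n$, $n\in\mathbb Z^2$, of side $r=1+R$, where $\square_0$ is any given square of this side. For fixed $z$ and $l=0,1,2$, put $X_l=r^{-1}\|\nabla^lv\|_{L^2(\square_0)}$. Let $v_n$ be the field \eqref{eq:vf} with $f=1_{\square_n}$. By \eqref{eq:iso}, $v=\sum_nv_n$ in mean square on $\square_0$.

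The variable $X^{(n)}=r^{-1}\|v_n\|_{L^2(\square_0)}$ is at most one, by \eqref{eq:unit}. By \eqref{eq:iso} and the moment bounds on $S$,
\[
\EE(X^{(n)})^2\le\PP\big(|S|\ge\operatorname{dist}(\square_0,\square_n)\big)\le C_l(1+|n|)^{-l}\quad\text{for every }l .
\]
Hence, for every $p\ge2$,
\[
\|X_0\|_p\le\sum_n\big(\EE(X^{(n)})^2\big)^{1/p}\le C_p .
\]

By \eqref{eq:der}, $\|X_1\|_2\le C\sqrt\beta\,z^{3/2}$ and $\|X_2\|_2\le C\beta$. On a square of side at least one we have the interpolation inequality $X_1^2\le CX_0(X_0+X_2)$. It gives $\|X_1\|_3^2\le C\|X_0\|_6\|X_0+X_2\|_2\le C\beta$. By H\"older's inequality,
\[
\Big\|r^{-2}\int_{\square_0}|j|\,d\zeta\Big\|_2\le\|X_0X_1\|_2\le\|X_0\|_{36}\|X_1\|_2^{5/6}\|X_1\|_3^{1/6}\le C\sqrt\beta\,z^{5/4}.
\]
Since $\lambda\le C\varphi z^{-2}$ and $\Lambda\le C\varphi z^{-1}$, it follows that
\begin{equation}\label{eq:K}
\Big\|\int_\square|K(z,\zeta)|\,d\zeta\Big\|_2\le Cr^2R
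\end{equation}
for all $z$ and every square $\square$ of side $r$.

\subsection{The martingale term}
Since $A\ge r/2$, the array meets at most $C(A/r)^2$ squares. The covariance matrix of $\nabla dY$ at $\zeta$ and $\zeta'$ is $-z^2\nabla^2\cC(z(\zeta-\zeta'))\,dz$. For each square $\square$, the decay of $\cC$ gives
\[
\sum_{\square'}\ \sup_{\zeta\in\square,\ \zeta'\in\square'}z^2|\nabla^2\cC(z(\zeta-\zeta'))|\le Cz^2\big(1+(zr)^{-2}\big)\le C .
\]
By the It\^o isometry and \eqref{eq:K}, the square of the left side of \eqref{eq:M} is at most
\[
CA^{-4}\,\beta\,(A/r)^2\,r^4R^2\sup|f|^2=C(mR/A)^2\sup|f|^2 .\qquad\qed
\]

\section{Exponential sums}\label{ap:exp}
We use the Tur\'an--Nazarov inequality \cite{Na}. It states that if $u(t)=\sum_{j=1}^nc_je^{i\lambda_jt}$ with real $\lambda_j$, and $\mathcal G$ is a subset of positive measure of an interval $\mathcal J$, then
\begin{equation}\label{eq:TN}
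\sup_{\mathcal J}|u|\le\big(C_0|\mathcal J|/|\mathcal G|\big)^{n-1}\sup_{\mathcal G}|u|,
\end{equation}
with an absolute constant $C_0$. By taking limits, it holds for affine coefficients $c_j$, with $n$ replaced by $2n$.

\subsection{Proof of Lemma \ref{lem:sup}}
Let $S=\sup|\chi_UH|$. We have $\chi_U\ge1/2$ on a small disc around $\xi_U$. Applying \eqref{eq:TN} on lines through $\xi_U$ gives
\[
|H(\xi)|\le CS(1+|\xi|)^{2n}\quad\text{on }\RR^2 .
\]
It therefore suffices to bound $S$.

Suppose that $\kappa$ is at distance $d\ge1$ from $\{\kappa_j\}$. The function $He^{-i\kappa\cdot\xi}$ has no spectrum in the open disc of radius $d$. So in the integral $\wh{\chi_UH}(\kappa)=\int\chi_UHe^{-i\kappa\cdot\xi}d\xi$ we may replace $\chi_U$ by the function $\chi^{(d)}$ with Fourier transform $(1-\phi(4|\cdot|/d))\wh{\chi_U}$. As $\wh{\chi_U}$ is a Schwartz function, $\int(1+|\xi|)^{2n}|\chi^{(d)}|\,d\xi\le Cd^{-3}$. Thus $|\wh{\chi_UH}(\kappa)|\le CSd^{-3}$. Fourier inversion gives, for any $d_0\ge1$,
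\[
S\le Cd_0^2\sup_{|\kappa|\le\kappa_{\max}+d_0}|\wh{\chi_UH}(\kappa)|+CS/d_0 .
\]
Take $d_0=2C$. \qed

\subsection{Proof of Lemma \ref{lem:wr}}
Let $u(k)=\sum c_je^{ik\lambda_j}$ have at most $N^2$ terms, and let $\mathcal G\subset\cK_0$ have measure at least $|\cK_0|/4$. By \eqref{eq:TN}, $|u(k)|\le C(1+|k|)^{N^2-1}\sup_{\mathcal G}|u|$ on $\RR$. Fourier inversion gives, for every test function $\omega$,
\begin{equation}\label{eq:dual}
\Big|\sum_jc_j\,\omega(\lambda_j)\Big|\le C\|\omega\|_{H^{N^2}}\sup_{\mathcal G}|u| .
\end{equation}
Fix a smooth $\omega_0$ supported in $[-d/4,d/4]$, with $\omega_0(0)=1$. Taking $u=f$ and $\omega=\omega_0(\cdot-t_1)$ shows that $\sup_{\mathcal G}|f|\ge1/C$ for every such $\mathcal G$. This proves (a).

For (b), part (a) and Chebyshev's inequality show that $f\partial_k\wt f-\wt f\partial_kf=O(\eps)$ on a set of measure at least $|\cK_0|/4$. So \eqref{eq:dual} gives
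\begin{equation}\label{eq:wron}
\Big|\sum_{s,j}(\wt t_j-t_s)\,\rho_s\wt\rho_j\,\omega(t_s+\wt t_j)\Big|\le C\eps\|\omega\|_{H^{N^2}} .
\end{equation}
This statement is invariant under a common shift of all the times, so assume $t_1=0$. The point $t_1+\wt t_1$ is at distance at least $d$ from all other sums. Testing there gives $|\wt t_1|\le C\eps$, which is the claim for $s=1$.

Suppose that the claim holds for all indices below $l$, where $2\le l\le\max(n,\wt n)$. Let $t_*=\min(t_l,\wt t_l)$, with a missing time counted as $+\infty$ and the corresponding term omitted. For small $\eps$, we have $t_*\ge t_{l-1}+d/2$. In \eqref{eq:wron} take $\omega(t)=\omega_1(t)/t$, where $\omega_1(t)$ is either $\omega_0(t-t_*)$ or $(t-t_*)\omega_0(t-t_*)$. The $H^{N^2}$ and $C^1$ norms of $\omega$ are at most $C/t_*$.

In the terms with $s,j<l$, replace $\wt t_j$ by $t_j$ and $\wt\rho_j$ by $\alpha\rho_j$. This costs $O(\eps)$, because $|t_j-t_s|\le t_*$. The resulting sum vanishes by antisymmetry in $(s,j)$. All other terms, except $(s,j)=(1,l)$ and $(l,1)$, have $t_s+\wt t_j\ge t_*+d/2$, and vanish too. Since $\wt t_1=O(\eps)$, the two remaining terms give
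\[
\wt\rho_l\,\omega_1(\wt t_l)-\alpha\rho_l\,\omega_1(t_l)=O(\eps).
\]
With the first choice of $\omega_1$, one of these terms has modulus at least $1/C$. So both are present, and $|\omega_0(\cdot-t_*)|\ge1/C$ at both times. The second choice then gives $|t_l-\wt t_l|\le C\eps$. Returning to the first gives $|\wt\rho_l-\alpha\rho_l|\le C\eps$. The induction ends after at most $N$ steps. \qed

\section{Proof of Lemma \ref{lem:shift}}\label{ap:shift}
Let $\theta^\varrho=(\varrho\theta_\perp,\theta_3)$. By \eqref{eq:disc}, the density $\varrho^{-1}(\Sigma^{-1}\theta^\varrho)\cdot\psi_*(\xi/\varrho)$ has potential $T_\theta$ on the disc of radius $\varrho$, and energy $\varrho\,\theta^\varrho\cdot\Sigma^{-1}\theta^\varrho$. Convolve it with a smooth radial probability density supported in the disc of radius $\varrho-1$. This preserves the affine potential on $\cA$ and, by convexity, does not increase the energy. We obtain $f_\theta\in C_c^\infty$, linear in $\theta$, with
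\[
c_1\int\frac{f_\theta(\xi')}{|\xi-\xi'|}\,d\xi'=T_\theta(\xi)\ \text{ on }\cA,\qquad\cE(f_\theta)\le\varrho^3\,\theta\cdot\Sigma^{-1}\theta .
\]
Define
\[
V_\theta(z,x)=\frac A{\sqrt\beta}\int f_\theta(\xi')\,\cC(x-Az\xi')\,d\xi'=\int e^{iq\cdot x}\wh V(z,q)\,dq,\qquad
\wh V=\frac A{\sqrt\beta}\,\cP(q)\wh{f_\theta}(Azq).
\]
By the reproducing property of $\cC$ and \eqref{eq:energy},
\[
\|V_\theta\|_{\rm CM}^2=\frac{A^2}\beta\int_0^1dz\iint f_\theta(\xi)f_\theta(\xi')\,\cC(Az(\xi-\xi'))\,d\xi\,d\xi'\le\eps_1^{-2}\cE(f_\theta).
\]
This is the first assertion.

We have $\sqrt\beta\int_0^\infty V_\theta(z,Az\xi)\,dz=T_\theta(\xi)$ on $\cA$. Since $\wh{f_\theta}$ is a Schwartz function,
\begin{equation}\label{eq:Vhat}
\sqrt\beta\int|q|^j|\wh V(z,q)|\,dq\le CA|\theta|(1+Az)^{-2-j},\qquad j=0,1,2 .
\end{equation}
The case $j=0$ gives
\begin{equation}\label{eq:ray}
\sqrt\beta\int_0^1V_\theta(z,Az\xi)\,dz=T_\theta(\xi)+O(|\theta|/A).
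\end{equation}

Let $\mathsf D$ be the derivative with respect to the medium in the direction $V_\theta$. In the series \eqref{eq:vf} it replaces one factor $\wh B(dz,dq)$ by $\wh V\,dz\,dq$. This amounts to adding a point $(z,q)$ to $\Pi$. Hence $\mathsf Dg=\cI_1[e^{i\Theta}\mathfrak m]$, with
\begin{gather*}
\mathfrak m=i\gamma\int_0^1\!\!\int\wh V(z,q)\exp\Big(iq\cdot(zx+\mathfrak d_z)-\frac{i\varphi}{2k}z(1-z)|q|^2\Big)dq\,dz,\\
\mathfrak d_z=(1-z)y-\frac\varphi k\sum_j(z\wedge z_j-zz_j)\,q_j .
\end{gather*}
By \eqref{eq:ros}, $\|\mathfrak d_z\|_2\le|y|+CzR$. Using $\varphi\le R$, \eqref{eq:Vhat} and \eqref{eq:ray}, we find at $x=A\xi$ that
\begin{equation}\label{eq:mult}
\|\mathfrak m-ikT_\theta(\xi)\|_2\le CA|\theta|\int_0^1\frac{|y|+zR}{(1+Az)^3}\,dz+\frac{C|\theta|}A\le C|\theta|\Big(|y|+\frac{1+R}A\Big).
\end{equation}

For $t\in[0,1]$, the source $t\theta$ has $y=t\varphi\theta_\perp/A$, so $|y|\le M_0R/A$. Also
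\[
\partial_t\Phi_{t\theta}=e^{iktT_\theta}\Big(ikT_\theta\,g+\frac\varphi A\,\theta_\perp\cdot\nabla_yg\Big).
\]
Put $\mathcal R_t=\partial_t\Phi_{t\theta}-\mathsf D\Phi_{t\theta}$. By \eqref{eq:iso}, \eqref{eq:mult} and Proposition \ref{prop:mom},
\[
\big(\EE\|\mathcal R_t\|^2_{L^2(\cA\times\cK)}\big)^{1/2}\le C\eps_1(1+R)/A .
\]
The Cameron--Martin formula and the Cauchy--Schwarz inequality give $\EE|X(B+V)|\le e^{\|V\|_{\rm CM}^2/2}\|X\|_2$ for any functional $X$. Finally,
\[
\Phi_\theta(B)-\Phi_0(B+V_\theta)=\int_0^1\mathcal R_t\big(B+(1-t)V_\theta\big)\,dt .
\]
For the partial sums of the Born series this is the chain rule, and the preceding inequality allows us to pass to the limit in $L^1$. Since $\|V_\theta\|_{\rm CM}\le C(\cC,\varrho,M_0)$, taking norms and expectations proves the lemma. \qed

\end{document}
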